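\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\begin{document}
\title[Semilinear Schr\"odinger Equations]{Gain of regularity and analyticity for semilinear Schr\"odinger equations: a classification of the nonlinearities}
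\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which semilinear Schr\"odinger equations turn spatial decay of the data into regularity of the solution. Let the nonlinearity $f(u,\p u)$ be real-analytic. Up to a holomorphic change of the unknown, rapidly decaying data give smooth solutions if and only if $f$ is holomorphic or commutes with at least one nontrivial rotation of the phase. In particular, it suffices that $f$ be odd. Exponentially decaying data give real-analytic solutions if and only if $f$ is holomorphic or gauge invariant. In one space dimension the necessity is proved for nonlinearities without quadratic terms. The proofs use a decomposition of the solution into harmonics of $e^{i|x|^2/4t}$ and an analysis of repeated collisions of wave packets.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}
We are concerned with the smoothing effect for the initial value problem
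\begin{alignat}{2}
Lu\equiv i\p_tu+\Delta u&=f(u,\p u)&\quad\text{in}\quad&(0,T)\times\R^n,\label{pde}\\
u(0,x)&=u_0(x)&\quad\text{in}\quad&\R^n,\label{data}
\end{alignat}
where $u$ is complex-valued and $\p=(\p_1,\dots,\p_n)$. The function $f(z)$, $z=(u,v)\in\C^{1+n}$, is real-analytic on an open ball $\cO$ about the origin, possibly $\cO=\C^{1+n}$, and $f(z)=O(|z|^2)$ near $0$. It is part of the notion of a solution that $(u,\p u)$ takes values in $\cO$. Write the Taylor series of $f$ as $\sum f_{ab}$, with $f_{ab}$ homogeneous of degree $a$ in $z$ and of degree $b$ in $\bar z$, and put
$$
m=\gcd\{a-b-1:\ f_{ab}\ne0\}\in\{0,1,2,\dots\}.
$$
The identity $f(e^{i\vartheta}z)=e^{i\vartheta}f(z)$ holds precisely when $e^{im\vartheta}=1$. Thus $m=0$ means gauge invariance, $m\geqslant2$ means that only a finite group of phase rotations survives, and $m=1$ means that no nontrivial one does. The function $f$ is holomorphic when $f_{ab}=0$ for all $b\geqslant1$.

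Our notation is as follows. We write $\jb{x}=(1+|x|^2)^{1/2}$ and $D=-i\p$. The $L^2$-norm is $\nm{\cdot}$, and $H^{\theta,l}$ is the space with norm $\nm{u}_{\theta,l}=\nm{\jb{x}^l\jb{D}^\theta u}$. The index $l=0$ is omitted. The Schwartz class is $\sS$, and $\sS_T=C^\infty([0,T];\sS)$.

For gauge invariant equations the gain of regularity goes back to Hayashi, Nakamitsu and Tsutsumi \cite{hnt}, and the gain of analyticity to Hayashi and Saitoh \cite{hs}; see also \cite{hk}, \cite{hnp}. Chihara obtained both for large data and for nonlinearities containing derivatives.

\begin{theorem}[Chihara \cite{c1}, \cite{c2}]
\label{previous}
Suppose that $f$ extends to an entire function of $(z,\bar z)$, that $f=O(|z|^3)$, and that $m=0$. Let $\theta>n/2+3$. If $u_0\in H^{\theta,l}$ with $l\in\mathbb{N}$, then the local solution belongs to $H^{\theta+l}_{\rm loc}$ for $t\ne0$. If $\exp(\ep\jb{x}^{1/s})u_0\in H^\theta$ with $\ep>0$ and $s\geqslant1$, then it is of Gevrey class $s$ in $x$ for $t\ne0$.
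\end{theorem}

These proofs rest on the fact that $x+2it\p$ obeys the Leibniz rule on gauge invariant expressions. Much less is known otherwise. The microlocal results of Szeftel \cite{szeftel}, Nicola and Rodino \cite{nr}, and Abe and Kato \cite{ak} allow general nonlinearities, but they stop at about twice the regularity of the data. Kato and Taniguchi \cite{kt} require regularity of the data under $x\cdot\p$. Analytic solutions for certain powers $u^p$ and for quadratic nonlinearities were constructed in \cite{hn}, \cite{hoshino} from data which are small in suitable norms.

The aim of this paper is to find the exact condition on $f$ for each of the two effects. We begin with sufficiency, for which no smallness is needed.

\begin{theorem}
\label{main1}
Let $\theta\geqslant n+8$ be an integer, and let $u\in C([0,T];H^\theta)$ solve \eqref{pde}--\eqref{data}.
\begin{enumerate}
\item[(i)] Suppose that $f$ is holomorphic or $m\ne1$. If $u_0\in H^{\theta,l}$ with $l\geqslant3$, then $u\in C((0,T];H^{\theta+l-3}_{\rm loc})$. In particular, $u\in C^\infty((0,T]\times\R^n)$ if $u_0\in H^{\theta,l}$ for all $l$.
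\item[(ii)] Suppose that $f$ is holomorphic or $m=0$. If $e^{\ep\jb{x}}u_0\in H^\theta$ for some $\ep>0$, then $u(t)$ is real-analytic on $\R^n$ for $0<t<T$.
\end{enumerate}
\end{theorem}

The case $m=0$ is essentially Theorem~\ref{previous} and is included for completeness. For local existence see \cite{c1}, \cite{kpv}.

A converse must take into account that a substitution $w=G(u)$, with $G(u)=u+O(u^2)$ holomorphic, can hide a symmetry. We call $f$ \emph{reduced} if no $f_{a0}$ is a nonzero multiple of $u^{a-2}(v_1^2+\dots+v_n^2)$. This holds, for instance, when $f$ is independent of $v$. Every equation can be reduced near $z=0$. Indeed,
$$
LG(u)=G'(u)f(u,\p u)+G''(u)\,\p u\cdot\p u,
$$
so it suffices to solve $2nG''=-G'\sum_a\sum_j\p_{v_j}^2f_{a0}(u,0)$. This substitution preserves the condition $f=O(|z|^3)$, the decay of small data, and the regularity of small solutions.

\begin{theorem}
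\label{main2}
Suppose that $f$ is reduced and not holomorphic, and that either $n\geqslant2$ or $f=O(|z|^3)$. Let $\theta\geqslant n+8$ and $T>0$, and let $\mathbb{T}\subset(0,T]$ be countable.
\begin{enumerate}
\item[(i)] If $m=1$, there is $\varphi\in H^\theta$, supported in $|x|\leqslant1$, with the following property. For almost every sufficiently small $\zeta\in\R$, the solution $u\in C([0,T];H^\theta)$ with $u_0=\zeta\varphi$ is, at each time $t\in\mathbb{T}$, of class $C^\infty$ on no nonempty open subset of $\R^n$.
\item[(ii)] If $m\geqslant2$ and $s\geqslant1$, there is $\varphi$ with $\exp(j\jb{x}^{1/s})\varphi\in H^j$ for all $j$, for which the same holds with the Gevrey class $s$ in place of $C^\infty$. For $s=1$, the function $u(t)$ is nowhere real-analytic.
\end{enumerate}
\end{theorem}

For reduced $f$, with $f=O(|z|^3)$ if $n=1$, the two theorems give a complete classification. The quadratic examples below are for $n\geqslant2$.
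\begin{center}
\begin{tabular}{l|c|c|l}
nonlinearity&$C^\infty$&analytic&examples\\ \hline
holomorphic, or $m=0$&yes&yes&$u^2$, $u^3+u^4$, $|u|^2u$\\
not holomorphic, $m\geqslant2$&yes&no&$\bar u^2$, $|u|^2\bar u$, $|u|^2u+u^3$\\
not holomorphic, $m=1$&no&no&$|u|^2$, $|u|^4$, $|u|^2u+u^3+u^4$
\end{tabular}
\end{center}

Let us describe the method. A free wave with decaying data is $e^{i|x|^2/4t}$ times a regular amplitude. The nonlinearity creates harmonics $e^{ik|x|^2/4t}$, and we call $k$ the charge. On the harmonic of charge $k$ the operator $t^2L$ acts, to leading order, as multiplication by $-k(k-1)|x|^2/4$. Hence every source term with $k\ne0,1$ can be solved away, and the hypothesis of Theorem~\ref{main1}~(i) guarantees that $k=0$ never occurs. If it does occur, very fast waves can meet far from the origin almost immediately and send a slower wave back. If only negative charges are available, a wave can still be reflected many times by the outgoing part of the solution. Each reflection multiplies the distance of its apparent source by a fixed factor, and this destroys analyticity.

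Several ingredients are borrowed. The additivity of charges under products appears in the work of Gell-Redman, Gomes and Hassell \cite{ggh}. The removal of nonresonant harmonics is a normal form in the sense of Shatah \cite{shatah}. It is familiar from long range scattering, where the zeroth harmonic is also exceptional \cite{mm1}, \cite{mm2}. Analytic parameters are used as by Angenent \cite{angenent}, and the pseudo-conformal symmetry was applied to analyticity by Hayashi and Kato \cite{hk}. The creation of singularities by interaction, and its detection by multilinear terms, are known for wave equations \cite{beals}, \cite{klu}. Amplitudes on resonant manifolds, their factorization at poles, and Landau's equations come from scattering theory \cite{elop}, \cite{zs}.

The plan is as follows. Section~\ref{section:linear} sets up the linear theory and the solution map. The two parts of Theorem~\ref{main1} are proved in Sections~\ref{section:regularity} and \ref{section:analyticity}. Section~\ref{section:amplitudes} shows that the required interactions do not cancel, and Section~\ref{section:packets} estimates them from below. Theorem~\ref{main2} is proved in Section~\ref{section:singular}, and Section~\ref{section:remarks} lists what remains open.

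\section{Linear equations and the solution map}
\label{section:linear}
This section collects standard facts in the form that we need. Fix an integer $\nu\geqslant n+7$. For a compact interval $I\subset[0,T]$ put
\begin{align*}
\cD&=H^{\nu+1/2}\cap H^{\nu-1,1}\cap H^{\nu-2,2},\qquad
Y=L^2(I;H^{\nu,1}\cap H^{\nu-2,2}),\\
X&=\{w\in C(I;\cD)\cap L^2(I;H^{\nu+1,-1}):\ Lw\in Y\},\\
W&=C(I;H^{\nu-1}\cap H^{\nu-3,2})\cap L^2(I;H^{\nu,-1}).
\end{align*}
Unless we say otherwise, $I=[0,T]$. We write $\nm{w}_X=\tn{w}+\nm{Lw}_Y$, where $\tn{w}$ is the norm of $C(I;\cD)\cap L^2(I;H^{\nu+1,-1})$. It dominates $\nm{w}_W+\nm{\p w}_W$.

By the Sobolev embedding, $|\p^\alpha g|\leqslant C\jb{x}^{-2}\nm{g}_W$ for $|\alpha|\leqslant\nu/2$. The Leibniz rule therefore gives, uniformly in $I$,
\begin{equation}
\nm{gg'}_W+\nm{gg'}_Y\leqslant C\nm{g}_W\nm{g'}_W.
\label{product}
\end{equation}
Let $G$ be real-analytic on $\cO$ with $G(0)=0$. Composition with a holomorphic extension of $G$ is locally bounded on the complexification of $W^{1+n}$, by the chain rule and the same pointwise bound. It is holomorphic after evaluation at each $(t,x)$, and hence holomorphic. Since $f$ vanishes to second order, \eqref{product} shows that $w\mapsto f(w,\p w)$ is real-analytic from an open subset of $X$ to $Y$. Its derivative has the form
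\begin{equation}
Bw=c_0w+c_0'\bar w+c\cdot\p w+c'\cdot\p\bar w
\label{B}
\end{equation}
with coefficients in $W$. The proof of the next lemma uses the diagonalization of \cite{c1} and the weight of Doi \cite{doi}.

\begin{lemma}
\label{linear}
If the coefficients of \eqref{B} belong to $W$, then $w\mapsto(w(0),Lw-Bw)$ is an isomorphism of real Banach spaces from $X$ onto $\cD\times Y$.
\end{lemma}

\begin{proof}
Let $w\in\sS_T$ and $g=Lw-Bw$. Suppose first that the coefficients are independent of $t$, belong to $C_0^\infty$, and satisfy $\jb{x}^2|c|\leqslant R$. We claim that
\begin{equation}
\tn{w}\leqslant C_R(\nm{w(\min I)}_{\cD}+\nm{g}_Y)
\label{short}
\end{equation}
on all intervals $I$ shorter than some length depending on $B$, with $C_R$ otherwise independent of $B$.

Put $v=\jb{D}^{\nu+1/2}w$, $\tilde g=\jb{D}^{\nu+1/2}g$ and $\Lambda=\frac12c'\cdot\p(M^2-\Delta)^{-1}$. Take $M$ so large that $\Lambda$ has norm at most $1/2$ from $L^2$ to $H^{1/2}$ and from $H^{-1/2}$ to $L^2$. Since $L\bar v=2\Delta\bar v-\overline{Lv}$, the function $v_1=v+\Lambda\bar v$ satisfies
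$$
\nm{Lv_1-c\cdot\p v_1-\tilde g}\leqslant C_B\nm{v_1}+\nm{g}_\nu.
$$
Let $a=\exp(-(R+1)\sum_j\xi_j\jb{\xi}^{-1}\arctan x_j)$. Then
$$
\xi\cdot\p_xa+a|c||\xi|\leqslant-a\jb{\xi}\jb{x}^{-2}+C_R.
$$
Let $A$ be the Weyl quantization of $a$ plus a multiple of $\jb{D}^{-1}$, chosen so that $(Av_1,v_1)$ is equivalent to $\nm{v_1}^2$. The sharp G{\aa}rding inequality yields, with some $\delta_R>0$,
$$
\frac{d}{dt}(Av_1,v_1)\leqslant-\delta_R\nm{v_1}_{1/2,-1}^2+C_B\nm{v_1}^2+C_R\nm{g}_{\nu,1}^2.
$$
On short intervals this bounds $w$ in $C(I;H^{\nu+1/2})\cap L^2(I;H^{\nu+1,-1})$. The identities $[L,x_j]=2\p_j$ and $[L,\jb{x}^2]=4x\cdot\p+2n$, with the unitarity of $e^{it\Delta}$, then bound $\nm{w}_{\nu-1,1}$ and $\nm{w}_{\nu-2,2}$ in turn. Here $Bw$ contributes at most $C_B|I|\sup_I\nm{w}_\nu$. This proves \eqref{short}.

In the general case choose $R>1+\sup\jb{x}^2|c|$. Given $t_0$, approximate the coefficients at time $t_0$ by test functions in $H^{\nu-1}\cap H^{\nu-3,2}$. On short intervals near $t_0$ the error is as small as we please in $W$, and \eqref{product} allows us to absorb it in \eqref{short}. Covering $[0,T]$ we obtain
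$$
\nm{w}_X\leqslant C(\nm{w(0)}_{\cD}+\nm{g}_Y).
$$
For $B=0$, this and uniqueness for the free equation prove the lemma and show that $\sS_T$ is dense in $X$. The estimate therefore holds on $X$. It is uniform for the operators $sB$, $0\leqslant s\leqslant1$, and the method of continuity finishes the proof.
\end{proof}

\begin{lemma}
\label{flow}
\begin{enumerate}
\item[(i)] A solution $u\in C([0,T];H^{\nu+1})$ with $u_0\in\cD$ belongs to $X$.
\item[(ii)] Solutions in $X$ are determined by their data. If $u\in X$ is a solution, then the solution map $S$ is defined and real-analytic from a neighborhood of $u_0$ in $\cD$ to $X$.
\item[(iii)] If $\varphi\in\sS$ is close to $u_0$ in $\cD$, then $U=S(\varphi)\in\sS_T$. Suppose that $\nm{x^\alpha\p^\beta\varphi}_{\cD}\leqslant C_{\alpha\beta}\mu^{|\alpha|+|\beta|}$ with $\mu\geqslant1$. If $G$ is real-analytic on $\cO$ and $G(0)=0$, then
$$
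\nm{x^\alpha\p^\beta\p_t^jG(U,\p U)}_W\leqslant C_{\alpha\beta j}'\,\mu^{C_0(|\alpha|+|\beta|+j)},
$$
where $C_0\geqslant1$ depends only on $n$ and $\nu$.
\item[(iv)] In Lemma~\ref{linear}, $w\in\sS_T$ if $w(0)\in\sS$ and if the coefficients and $Lw-Bw$ belong to $\sS_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bounded weights $\rho=\jb{x}/\jb{\delta x}$, with constants independent of $\delta\in(0,1)$.

(i) In each term of a derivative of $f(u,\p u)$, put the weight on an explicit factor carrying at most half of the derivatives, and estimate that factor in $L^\infty$. This gives
$$
\nm{\rho^jf(u,\p u)}_{\nu-j}\leqslant C_u\nm{\rho^ju}_{\nu-j},\qquad j=1,2.
$$
Apply the Gronwall inequality to $\rho u$, then to $\rho^2u$, and let $\delta\to0$. We obtain $f(u,\p u)\in Y$, and Lemma~\ref{linear} with $B=0$ shows that $u\in X$.

(ii) The difference of two solutions satisfies an equation $Lw=Bw$. The rest is the analytic implicit function theorem.

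(iii) Differentiating $S(\varphi(\cdot+y))=U(\cdot+y)$ at $y=0$, we get $\nm{\p^\beta U}_X\leqslant C\mu^{|\beta|}$. Since $|f(U,\p U)|\leqslant C\jb{x}^{-1}(|U|+|\p U|)$, we have
$$
\frac{d}{dt}\nm{\rho^jU}\leqslant C(\nm{\rho^jU}+\nm{\rho^{j-1}\p U})\leqslant C'(\nm{\rho^jU}+\nm{U}_j).
$$
The last step is interpolation by integration by parts. Hence $\nm{\jb{x}^jU}\leqslant C\mu^j$, and interpolation gives $\nm{x^\alpha\p^\beta U}\leqslant C\mu^{|\alpha|+|\beta|}$. Now replace time derivatives by means of the equation. In each resulting term both the number of factors and the total order are at most $C(1+|\beta|+j)$. This proves the estimate for $(\alpha,\beta,j)\ne0$. In the remaining case it follows from the bound of $U$ in $X$.

(iv) Apply Lemma~\ref{linear} for every $\nu$, and then the weighted $L^2$ estimate just used.
\end{proof}

\section{Charges and gain of regularity}
\label{section:regularity}
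In this section we prove Theorem~\ref{main1}~(i). For $k\in\Z$ define
$$
J_k=t\p-\frac{ik}{2}x,\qquad K_k=t^2\p_t+tx\cdot\p-\frac{ik}{4}|x|^2.
$$
These are the conjugates of the commuting vector fields $J_0$, $K_0$ by $e^{ik|x|^2/4t}$. Let $Z_k$ stand for any one of them. For $\gamma=(\gamma_0,\gamma')$ put $Z_k^\gamma=K_k^{\gamma_0}J_k^{\gamma'}$ and $[\gamma]=2\gamma_0+|\gamma'|$. We have
\begin{equation}
\begin{gathered}
Z_{k+k'}(gg')=(Z_kg)g'+gZ_{k'}g',\qquad Z_{-k}\bar g=\overline{Z_kg},\\
[\p_j,J_{k,l}]=-\tfrac{ik}{2}\delta_{jl},\qquad[\p,K_k]=J_k.
\end{gathered}
\label{rules}
\end{equation}

We consider families $g=g_\lambda$ in $\sS_T$ depending on a large parameter $\lambda$. All constants are independent of $\lambda$. Let $E$ be $W$ or $Y$. We say that $g$ has \emph{charge $k$ to order $M$} in $E$ if
$$
\nm{Z_k^\gamma g}_E\leqslant C\lambda^{[\gamma]}\quad\text{for}\quad[\gamma]\leqslant M.
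$$
By \eqref{product} and \eqref{rules}, charges add in products and change sign under conjugation. A family $c$ is \emph{localized} if
$$
\nm{x^\alpha\p^\beta\p_t^jc}_W\leqslant C_{\alpha\beta j}\lambda^{|\alpha|+|\beta|+j}
$$
for all $\alpha,\beta,j$. A localized family has every charge to every order. Multiplication by it therefore turns any charge into charge $1$.

Let $\mathcal{K}=\{1,2,\dots\}$ if $f$ is holomorphic, and $\mathcal{K}=1+m\Z$ otherwise. Our hypothesis is that $0\notin\mathcal{K}$. Let $\cA(E)$ consist of the families which, for every $M$, are finite sums of families having charges in $\mathcal{K}$ to order $M$ in $E$. The decomposition may depend on $M$.

\begin{lemma}
\label{parametrix}
Let $k\ne0,1$ and $M\geqslant1$. If $g$ has charge $k$ to a sufficiently high order in $Y$, then there is a family $V$ with $V(0)=0$ such that $V$ and $\p V$ have charge $k$ to order $M$ in $W$, and $LV-g$ has charge $1$ to order $M$ in $Y$.
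\end{lemma}

\begin{proof}
Let $\cP^r$ be the set of finite sums $\sum a_\gamma(t,x/\lambda;\lambda)\lambda^{-[\gamma]}Z_k^\gamma$, where
$$
|\p_t^j\p_y^\beta a_\gamma(t,y;\lambda)|\leqslant C_{j\beta}\jb{y}^{r-|\beta|}.
$$
Then $\cP^r\cP^{r'}\subset\cP^{r+r'}$, and
\begin{equation}
t\p,\ J_1\in\lambda\cP^1,\qquad t^2\p_t,\ K_1\in\lambda^2\cP^2.
\label{orders}
\end{equation}
Any fixed element of $\cP^0$ maps $g$ to a bounded family in $Y$, provided $g$ has charge $k$ to a high enough order.

Substituting $t\p=J_k+ikx/2$ and $t^2\p_t=K_k-x\cdot J_k-ik|x|^2/4$, we find the operator identity
$$
Lt^2=-\kappa|x|^2+R,\qquad\kappa=\frac{k(k-1)}{4}\ne0,
$$
where
$$
R=i(k-1)x\cdot J_k+J_k\cdot J_k+iK_k+i\Bigl(\frac{kn}{2}+2\Bigr)t\in\lambda^2\cP^1.
$$
With $\rho=-\kappa^{-1}\lambda^{-2}\jb{x/\lambda}^{-2}$ it follows that $Lt^2\rho=1-\mathcal{E}$, where $\mathcal{E}=\jb{x/\lambda}^{-2}-R\rho\in\cP^{-1}$. Set
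$$
V=t^2\rho(1+\mathcal{E}+\dots+\mathcal{E}^{M-1})g.
$$
Then $LV-g=-\mathcal{E}^Mg$. By \eqref{orders}, $\lambda^{-[\gamma]}Z_1^\gamma\mathcal{E}^M\in\cP^0$ for $[\gamma]\leqslant M$, so $LV-g$ has charge $1$.

Next, $V_\gamma=\lambda^{-[\gamma]}Z_k^\gamma V$ belongs to $t^2\lambda^{-2}\cP^{-2}g$. By \eqref{orders} again, $\p_tV_\gamma$ and $\p^\beta V_\gamma$, $|\beta|\leqslant2$, belong to $\cP^0g$ and are bounded in $Y$. Since $H^1(I;H^\nu)\cap L^2(I;H^{\nu+2})\subset C(I;H^{\nu+1})$, the family $V_\gamma$ is bounded in $X$. Together with \eqref{rules} this proves the assertion about $V$ and $\p V$.
\end{proof}

\begin{lemma}
\label{duhamel}
Let $B=B_\lambda$ have localized coefficients, and suppose that the inverses in Lemma~\ref{linear} are bounded uniformly in $\lambda$. If $\nm{x^\alpha w(0)}_{\cD}\leqslant C_\alpha\lambda^{|\alpha|}$ for all $\alpha$ and $Lw-Bw\in\cA(Y)$, then $w,\p w\in\cA(W)$.
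\end{lemma}

\begin{proof}
Fix $M$ and decompose $g=Lw-Bw$ to a high order. For each summand of charge $k\ne1$, subtract from $w$ the family $V$ of Lemma~\ref{parametrix}. As $BV$ has charge $1$ in $Y$, we are reduced to the case where $g$ has charge $1$ to order $M$.

Put $\tilde K=K_1+nt/2$ and $w_\gamma=\tilde K^{\gamma_0}J_1^{\gamma'}w$. Direct computation gives $[L,J_1]=0$ and $[L,\tilde K]=2tL$. Hence
$$
Lw_\gamma=(\tilde K+2t)^{\gamma_0}J_1^{\gamma'}(g+Bw).
$$
Expand the term containing $B$ by \eqref{rules}, letting $Z_0$ act on $c_0,c$ and $Z_2$ on $c_0',c'$. Using \eqref{product} we obtain
$$
\nm{Lw_\gamma-Bw_\gamma}_Y\leqslant C\lambda^{[\gamma]}+C\sum_{[\beta]<[\gamma]}\lambda^{[\gamma]-[\beta]}\nm{w_\beta}_X.
$$
Moreover, $w_\gamma(0)$ is a constant multiple of $|x|^{2\gamma_0}x^{\gamma'}w(0)$. Lemma~\ref{linear} and induction give $\nm{w_\gamma}_X\leqslant C\lambda^{[\gamma]}$ for $[\gamma]\leqslant M$. Thus $w$ and $\p w$ have charge $1$ to order $M$ in $W$.
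\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}~{\rm(i)}]
Take $\nu=\theta-1$, so that $u\in X$. Let $\chi\in C_0^\infty(\{|x|<2\})$ equal $1$ on the unit ball, and put
$$
\mu=\lambda^{1/C_0},\qquad\varphi=\chi(x/\mu)\chi(D/\mu)u_0,\qquad U=S(\varphi).
$$
Then $\nm{\varphi-u_0}_{\cD}\leqslant C\mu^{-1/2}$, and $G(U,\p U)$ is localized whenever $G(0)=0$, by Lemma~\ref{flow}~(iii). Mollifying $\chi(x/\lambda)u_0-\varphi$ on a sufficiently small scale, we find $\psi\in C_0^\infty(\{|x|<3\lambda\})$ with
$$
\nm{\varphi+\psi-u_0}_{\cD}\leqslant C\lambda^{2-l},\qquad\nm{\psi}_{\cD}\leqslant C\mu^{-1/2}.
$$
Let $w_j\in\sS_T$ be the coefficient of $\zeta^j$ in $S(\varphi+\zeta\psi)$, where $\zeta$ is real. Fix an integer $N\geqslant2C_0l$ and set $u_\lambda=U+w_1+\dots+w_N$. Taylor's formula gives
\begin{equation}
\nm{u-u_\lambda}_X\leqslant C\lambda^{2-l}.
\label{error}
\end{equation}

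We show by induction that $w_j,\p w_j\in\cA(W)$. Let $B$ be the linearization of $f$ at $U$. It satisfies the hypotheses of Lemma~\ref{duhamel}, because $U\to u$ in $X$. We have $Lw_1=Bw_1$ and $w_1(0)=\psi$, which settles $j=1$.

For $j\geqslant2$ we have $w_j(0)=0$, and $Lw_j-Bw_j$ is a finite sum of terms
$$
(\kappa+c)\,g_1\cdots g_a\,\overline{g_1'\cdots g_b'},\qquad a+b\geqslant2.
$$
Here the factors are components of $(w_{j'},\p w_{j'})$ with $j'<j$, the family $c$ is localized, and the constant $\kappa$ vanishes unless $f_{ab}\ne0$. The part containing $c$ has charge $1$. If $f_{ab}\ne0$, a sum of $a$ elements of $\mathcal{K}$ minus a sum of $b$ such elements lies in $\mathcal{K}$. Thus $Lw_j-Bw_j\in\cA(Y)$, and Lemma~\ref{duhamel} closes the induction.

Since $t\p=J_k+ikx/2$, we conclude that for all $M$, $R$ and $t_0>0$
$$
\sup_{t_0\leqslant t\leqslant T}\nm{u_\lambda(t)}_{H^M(|x|<R)}\leqslant C\lambda^M.
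$$
Interpolate this with \eqref{error} for the differences $u_{2\lambda}-u_\lambda$, taking $M$ large. They are summable over dyadic $\lambda$ in $C([t_0,T];H^{\nu+1/2+\sigma}(|x|<R))$ for every $\sigma<l-2$. This proves the first assertion. Smoothness in $t$ then follows from the equation.
\end{proof}

\section{Gain of analyticity}
\label{section:analyticity}
Here we prove Theorem~\ref{main1}~(ii). For holomorphic $f$ we shall first estimate time derivatives, and then apply the following elementary lemma.

\begin{lemma}
\label{sideways}
Let $z$ be a smooth vector-valued function near $(t_0,x_0)$ satisfying
$$
Lz=G_0(z)+\sum_{l=1}^n\p_lG_l(z)
$$
with real-analytic $G_l$. If $|\p_t^pz(t_0,x)|\leqslant C^{p+1}p!^2$ for all $p$ and all $x$ near $x_0$, then $z(t_0,\cdot)$ is real-analytic near $x_0$.
\end{lemma}

\begin{proof}
On the ball $|x-x_0|<\delta\leqslant1$ let $d(x)=\delta-|x-x_0|$. Put
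$$
N_{pj}(g)=\max_{|\alpha|=j}\sup_xd(x)^j|\p_t^p\p^\alpha g(t_0,x)|,\qquad
M_{pj}=\frac{\kappa A^pH^j(2p+j)!}{(p+1)^2(j+1)^2}.
$$
Since $\binom{p}{p'}\binom{j}{j'}\leqslant\binom{2p+j}{2p'+j'}$, we have
$$
\sum_{p',j'}\binom{p}{p'}\binom{j}{j'}M_{p'j'}M_{p-p',j-j'}\leqslant256\kappa M_{pj}.
$$
Expand $G_l$ about $z(t_0,x)$ and fix $\kappa$ small. For $(p,j)\ne(0,0)$ we obtain
$$
N_{pj}(G_l(z))\leqslant C(N_{pj}(z)+M_{pj}),
$$
provided that $N_{p'j'}(z)\leqslant M_{p'j'}$ for all $p'\leqslant p$, $j'\leqslant j$ other than $(0,0)$ and $(p,j)$.

We prove $N_{pj}(z)\leqslant M_{pj}$ for $(p,j)\ne(0,0)$ by induction on $j$, and for fixed $j$ on $p$. The case $j=0$ holds for large $A\geqslant1$, and the case $(0,1)$ for large $H$. Otherwise put $q=2p+j+1$ and use the interior estimate
$$
|\p g(x)|\leqslant Cr^{-1}\sup|g|+Cr\sup|\Delta g|
$$
on the ball of radius $r=d(x)/q$ about $x$, with $g=\p_t^p\p^\alpha z$ and $|\alpha|=j-1$. On this ball $d^j\geqslant d(x)^j/e$. Therefore
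\begin{align*}
N_{pj}(z)&\leqslant CqN_{p,j-1}(z)+\frac{C}{q}\Bigl(N_{p+1,j-1}(z)+N_{p,j-1}(G_0(z))+\delta\sum_{l=1}^nN_{pj}(G_l(z))\Bigr)\\
&\leqslant C'AH^{-1}M_{pj}+C'\delta(N_{pj}(z)+M_{pj}).
\end{align*}
The constant $C'$ is independent of $p,j,A,H,\delta$, so the induction closes for small $\delta$ and large $H$. The case $p=0$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}~{\rm(ii)}]
Again $\nu=\theta-1$ and $u\in X$.

Suppose first that $m=0$. For $y\in\R^n$, the function
$$
u^y=e^{i(y\cdot x-t|y|^2)}u(t,x-2ty)
$$
is the unique solution in $X$ of $Lw=f(w,\p w-iyw)$, $w(0)=e^{iy\cdot x}u_0$. The equation and the data are analytic in $y$ near $0$. By Lemma~\ref{linear} and the implicit function theorem, so is $u^y(t,x)$. This is the assertion.

From now on $f$ is holomorphic. We fix $t_0\in(0,T)$ and let $x_0$ vary in a bounded set, on which all constants will be uniform.

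\emph{Step 1: extension to the upper half-plane.} For small $\eta\geqslant0$ put
$$
\vartheta=1-4i\eta t,\qquad h=\vartheta^{-n/2}\exp(\eta|x-x_0|^2/\vartheta),
$$
so that $Lh=0$. Consider the problem
\begin{equation}
Lw=f_\eta(w)\equiv\vartheta^{-2}hf\bigl(w/h,\vartheta\p(w/h)\bigr),\qquad w(0)=e^{\eta|x-x_0|^2}\varphi.
\label{conformal}
\end{equation}
Writing $f(z)=\sum z_jz_lg_{jl}(z)$ with holomorphic $g_{jl}$, we have
$$
f_\eta(w)=\vartheta^{-2}\sum\tilde z_j\tilde z_lg_{jl}(h^{-1/2}\tilde z),\qquad
\tilde z=h^{-1/2}\bigl(w,\vartheta\p w-2\eta(x-x_0)w\bigr).
$$
As multipliers on $W$, the functions $h^{-1/2}$ are uniformly bounded and tend strongly to $1$ as $\eta\to0$, while $\eta(x-x_0)h^{-1/2}$ tends to $0$ in norm. Thus the maps $f_\eta:X\to Y$ are holomorphic and uniformly bounded near $u$. For each $w$ near $u$ we have $f_\eta(w)\to f_0(w)$ in $Y$. The derivative $f_\eta'(w)$ has the form \eqref{B}, and its coefficients converge in $W$.

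By Lemma~\ref{linear} and contraction there are $\delta,\eta_0>0$ with the following property. Suppose that $\varphi\in C_0^\infty$, $\eta_1\leqslant\eta_0$, and
\begin{equation}
\nm{e^{\eta|x-x_0|^2}\varphi-u_0}_{\cD}<\delta\quad\text{for}\quad0\leqslant\eta\leqslant\eta_1.
\label{near}
\end{equation}
Then \eqref{conformal} has a solution $w$ near $u$, at which the linearized problem is invertible. It is continuous in $\eta\in[0,\eta_1]$ and smooth for $\eta>0$. The proof of Lemma~\ref{flow}~(iii), with translations acting also on $x_0$, shows that $w\in\sS_T$.

Set $U=w/h$ and introduce the vector fields
\begin{gather*}
\p'=\vartheta\p,\qquad\p_t'=\vartheta^2\p_t-4i\eta\vartheta(x-x_0)\cdot\p,\\
\Gamma=\p_\eta-4i\bigl(t^2\p_t+t(x-x_0)\cdot\p\bigr).
\end{gather*}
They form the frame dual to the differentials of $(x-x_0)/\vartheta$, $t/\vartheta$ and $\eta$, so they commute. Equation \eqref{conformal} reads
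$$
i\p_t'U+\p'\cdot\p'U=f(U,\p'U).
$$
Since $f$ is holomorphic, the chain rule applies to the complex vector field $\Gamma$. Hence $h\Gamma U=\Gamma w-(\Gamma\log h)w\in X$ solves the linearization of \eqref{conformal}. Its initial value is zero, because $U=\varphi$ at $t=0$. Therefore $\Gamma U=0$ and $\Gamma\p'U=0$.

At $x=x_0$ these are the Cauchy--Riemann equations in the variable $\vartheta/t=1/t-4i\eta$. We conclude that the function
$$
z_\varphi(t)=(S(\varphi),\p S(\varphi))(t,x_0)
$$
extends holomorphically to an upper half-disc of radius $c\eta_1$ about $t_0$. The extension is continuous up to the real axis and bounded independently of $\varphi$.

\emph{Step 2: extension to the lower half-plane.} Solve the semilinear heat equation
$$
\p_\sigma U=\Delta U-f(U,\p U),\qquad U|_{\sigma=0}=S(\varphi)(t),
$$
in $H^\nu$. The solutions exist and are bounded on an interval $[0,\sigma_0]$ independent of $t$ and of $\varphi$ near $u_0$, and they are smooth in all variables. The function $(\p_\sigma+i\p_t)U$ solves the linearized heat equation, which is complex-linear. It vanishes at $\sigma=0$ by \eqref{pde}, hence identically. Thus $U$ is holomorphic in $t-i\sigma$. By Morera's theorem, $z_\varphi$ is holomorphic and uniformly bounded in the full disc $|t-t_0|<c\eta_1$.

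\emph{Step 3: approximation.} Choose $\varphi_j\in C_0^\infty(\{|x|<3j\})$ with
$$
\nm{e^{\ep\jb{x}/2}(\varphi_j-u_0)}_\theta\leqslant Ce^{-\ep j/2}.
$$
For $\eta\leqslant\ep/(20j)$ and $|x|\leqslant4j$, each derivative of $(e^{\eta|x-x_0|^2}-1)\jb{x}^2e^{-\ep\jb{x}/2}$ is $O(\eta)$. So for large $j$, \eqref{near} holds for $\varphi_j$ with $\eta_1=\ep/(20j)$.

The difference $z_{\varphi_{j+1}}-z_{\varphi_j}$ is bounded on a disc of radius $c/j$, and is $O(e^{-\ep j/2})$ on its real diameter. By the two constants theorem it is $O(e^{-c'j})$ on the concentric disc of half the radius. Cauchy's inequality gives, for $z=(u,\p u)$,
$$
|\p_t^pz(t_0,x_0)|\leqslant C^{p+1}p!\sum_{j\geqslant1}j^pe^{-c'j}\leqslant C_1^{p+1}p!^2.
$$
By part (i), $z$ is smooth, and $Lz=(f(z),\p f(z))$. Lemma~\ref{sideways} completes the proof.
\end{proof}

\section{Amplitudes of resonant interactions}
\label{section:amplitudes}
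This section is algebraic. We assume the hypotheses of Theorem~\ref{main2}, with $m\ne0$. Vectors are complex, and $p^2=p\cdot p$ is the bilinear square.

Fix $N\geqslant2$ and signs $\sigma_1,\dots,\sigma_N$. The \emph{type} $(a,b)$ records the numbers of plus and minus signs. For $p=(p_1,\dots,p_N)\in\C^{nN}$, $I\subset[N]=\{1,\dots,N\}$ and $\tau=\pm1$, put
$$
p_I=\sum_{j\in I}p_j,\qquad E_I=\sum_{j\in I}\sigma_jp_j^2,\qquad\Omega_I^\tau=\tau E_I-p_I^2,\qquad\Omega=\Omega_{[N]}^+.
$$
A \emph{tree} $\cT$ is a set of pairs $(I,\tau)$, called vertices, which contains the root $([N],+)$. The sets $I$ are distinct, have at least two elements, and are pairwise nested or disjoint. The pairs $(\{j\},\sigma_j)$ are the leaves. The children of a vertex are the maximal vertices or leaves properly contained in it.

Write $f(z)=F^+(z,\bar z)$ and $\overline{f(z)}=F^-(z,\bar z)$ with $F^\pm$ holomorphic near $0$. Put $e_+(p)=((1,ip),0)$ and $e_-(p)=(0,(1,ip))$. A vertex $(I,\tau)$ with children $(I_1,\tau_1),\dots,(I_k,\tau_k)$ has the symbol
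$$
d^kF^\tau(0)\bigl(e_{\tau_1}(p_{I_1}),\dots,e_{\tau_k}(p_{I_k})\bigr).
$$
Let $V_\cT$ be the product of the symbols of all vertices of $\cT$. The \emph{amplitude} is the rational function
$$
A=\sum_\cT V_\cT\prod_{(I,\tau)\in\cT,\ I\ne[N]}(\Omega_I^\tau)^{-1}.
$$
One can also give the root the sign $-$. The resulting amplitude is $\overline{A(-\bar p)}$, where $A$ belongs to the opposite signs, and by its type we mean the type of that $A$.

For $n=1$ the form $\Omega$ has rank $N$ if $a-b\ne1$, and rank $N-1$ if $a-b=1$. In general the rank is $n$ times as large. Call a type \emph{admissible} if $n\geqslant2$, or if $N\geqslant3$ and $(a,b)\ne(2,1)$. Then $\Omega$ has rank at least three and is irreducible. It depends on every $p_j$, so it divides none of the denominators. An admissible type is \emph{active} if $A$ does not vanish identically on the quadric $\{\Omega=0\}$. Our goal is the following.

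\begin{proposition}
\label{active}
For every $d\in m\Z$ there are active types $(a,b)$ with $a-b-1=d$ and with $a$ and $b$ arbitrarily large.
\end{proposition}

We shall build such types from smaller ones. A \emph{chain} is a tree $\cC=\{(I_l,\tau_l)\}_{l=1}^r$ with $I_1\subset\dots\subset I_r=[N]$. Put $I_0=\emptyset$, $B_l=I_l\setminus I_{l-1}$, $\Omega_l=\Omega_{I_l}^{\tau_l}$, and
$$
\cV=\{\Omega_1=\dots=\Omega_r=0\}.
$$
We regard $\cC$ as a sequence of collisions. The inputs of the $l$-th collision are the leaves in $B_l$ and, if $l>1$, the output of the previous collision. On $\cV$ the inputs of each collision lie on the quadric belonging to that collision. Let $A_l$ be its amplitude. Define the polynomials
\begin{equation}
Q=\prod_{2\leqslant|I|<N,\ (I,\tau)\notin\cC}\Omega_I^\tau,\qquad P=QA\,\Omega_1\cdots\Omega_{r-1}.
\label{PQ}
\end{equation}
On $\cV$ only the trees containing $\cC$ contribute to $P$. Such a tree is the same as a choice of one tree for each collision. Hence
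\begin{equation}
P=QA_1\cdots A_r\quad\text{on}\quad\cV\cap\{Q\ne0\}.
\label{factor}
\end{equation}
The vectors $v_j=\sigma_jp_j$ and $w_l=\tau_lp_{I_l}$ are called velocities; they are half the group velocities. A point of $\cV$ is \emph{regular} if these $N+r$ vectors are distinct and nonzero.

\begin{lemma}
\label{chain}
Suppose that all collisions of $\cC$ have active types. Suppose also that either $r=2$ and $N\geqslant4$, or $|B_l|\geqslant3$ for all $l$. At a regular point $p$ the differentials $d\Omega_l$ are independent, and every neighborhood of $p$ in $\cV$ contains points where $P\ne0$. If $p$ is real, these points can be taken real.
\end{lemma}

\begin{proof}
The gradient of $\tau\Omega_I^\tau$ in $p_j$ is $2(v_j-\tau p_I)$ for $j\in I$, and zero otherwise. Looking at one leaf in each $B_l$ we see that the $d\Omega_l$ are independent. So $\cV$ is a manifold near $p$.

The projection of $\cV$ to the quadric of the $l$-th collision is open near $p$. Indeed, a small change of the output of the previous collision can be produced by varying two of its leaves, as they have different velocities. Each later equation can be restored by varying one leaf, whose velocity differs from that of the output. Since the quadric is irreducible, $A_l\ne0$ on a dense open subset of $\cV$ near $p$.

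It remains to treat a factor $\Omega_I^\tau$ of $Q$. We show that it is not constant on $\cV$ near $p$. Otherwise $\tau\,d\Omega_I^\tau=\sum c_l\tau_l\,d\Omega_l$ at $p$. Draw the chain in $\C^{1+n}$ as follows. Put $O=0$ and $O'=(1,\tau p_I)$. Place the $l$-th vertex at $\sum_{k\geqslant l}c_k(1,w_k)$, the leaves in $I$ at $O'$, and the other leaves at $O$. Join the root to $O$ by an additional edge. The components of our linear relation say that the edge of the leaf $j$ is a multiple of $(1,v_j)$. By construction, the edge leaving the $l$-th vertex is a multiple of $(1,w_l)$.

If a vertex has three neighbors in $\{O,O'\}$, then two of them are at the same point. The corresponding directions are different, so the vertex is at that point too. Under either hypothesis this puts all vertices in $\{O,O'\}$; for $r=2$ we start with a vertex having three external edges. An edge joining $O$ to $O'$ has velocity $\tau p_I$, so there is at most one such edge. There is at least one, since $I\ne\emptyset$. Hence $I$ is the set of leaves below it, and $I=I_l$ for some $l$. Now $\tau p_I=w_l\ne0$ gives $\tau=\tau_l$. This contradicts $(I,\tau)\notin\cC$.

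The assertion follows from \eqref{factor}. For real $p$, the real points form a real form of the manifold $\cV$ near $p$, and a holomorphic function vanishing on them vanishes identically.
\end{proof}

\begin{lemma}
\label{compose}
Let $(a,b)$ and $(a',b')$ be active. Then $(a+a'-1,b+b')$ is active if $a\geqslant1$, and $(a+b',b+a'-1)$ is active if $b\geqslant1$.
\end{lemma}

\begin{proof}
Take a chain of two collisions, of types $(a',b')$ and $(a,b)$, with $\tau_1=+$ or $\tau_1=-$ respectively. The total type is the stated one, and it is admissible. It suffices to find a point of $\cV$ where $P\ne0$. Write $w=w_1$.

Let $N\geqslant4$. On each of the two quadrics, a generic point has distinct nonzero velocities and $w^2\ne0$. If $v$ is another velocity of that collision, then $(v\cdot w/w^2,v^2/w^2)$ is not constant on the quadric. For otherwise two linearly independent quadratic forms would be multiples of the same $\Omega$. So we can choose generic points on the two quadrics such that no value of this pair occurs in both collisions. A complex orthogonal transformation and a dilation make the two values of $w$ agree. We obtain a regular point, and Lemma~\ref{chain} applies.

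Let $N=3$, so that $n\geqslant2$, and let $I_1=\{1,2\}$. For fixed $w$ with $w^2\ne0$, the equations of $\cV$ read $p_1\in M_1$, $p_3\in M_2$. Each $M_l$ is a hyperplane orthogonal to $w$, or a complex sphere of nonzero radius with center on $\C w$. Thus $M_1\times M_2$ is irreducible. For generic $w$ neither $A_1$ nor $A_2$ vanishes identically on it, and $\Omega_{I_1}^{-\tau_1}=-2w^2\ne0$. Reversing the component $p_3^\perp$ orthogonal to $w$ preserves $M_2$. It changes $\Omega_{\{j,3\}}^\tau$, $j=1,2$, by $\pm4p_1^\perp\cdot p_3^\perp$, which is not identically zero. So no factor in \eqref{factor} vanishes identically.
\end{proof}

\begin{lemma}
\label{seeds}
The group generated by the numbers $a-b-1$ of the active types contains $m\Z$. Moreover, there is an active type with $b\geqslant1$.
\end{lemma}

\begin{proof}
Suppose that $f_{ab}\ne0$, and let $V$ be the symbol of the tree of type $(a,b)$ with a single vertex. Then $V\ne0$, because the vectors $(1,ip)$ span $\C^{1+n}$. We claim that $\Omega$ does not divide $V$. Note that $V$ has degree at most one in each $p_j$, whereas $\Omega$ has degree two in $p_j$ if $\sigma_j=-1$. This settles $b\geqslant1$. If $b=0$, then $\Omega=2\sum_{j<k}p_j\cdot p_k$, and divisibility would force $V=c\Omega$. Then $f_{a0}$ would be a multiple of $u^{a-2}v\cdot v$, which is excluded. Consequently, an admissible type with $f_{ab}\ne0$ is active whenever $V_\cT=0$ for all trees with several vertices.

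Let $G$ be a subgroup of $\Z$ not containing $m\Z$. Choose $f_{ab}\ne0$ of lowest degree with $a-b-1\notin G$. Its type is admissible. For any tree of this type, $a-b-1$ is the sum of the numbers $\pm(a'-b'-1)$ over the types $(a',b')$ of the vertices. If there are several vertices, all have lower degree, so $V_\cT=0$. Thus $(a,b)$ is active. Taking for $G$ the group in the statement, we get the first assertion by contradiction.

Next choose $f_{ab}\ne0$ of lowest degree with $b\geqslant1$. Every tree of this type has a plus vertex with a minus child. If there are several vertices, the symbol of this one is zero. So the second assertion holds unless $n=1$ and $f_{21}\ne0$.

In that case take any active type; one exists by the first assertion. We may suppose that it is $(a,0)$, with $a\geqslant3$ and amplitude $A'$. We show that $(a+1,1)$ is active. Let $(p_1,\dots,p_a)$ be a generic point of the quadric of type $(a,0)$, let $p_0$ be the sum of its components, and let $\kappa\in\C$ be generic. Add a plus leaf $\alpha$ with momentum $\kappa+\ep$ and a minus leaf $\beta$ with momentum $-\kappa$. Move $p_1,\dots,p_a$ analytically with $\ep$ so that $\Omega=0$. Then
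$$
\Omega^+_{\{j,\alpha,\beta\}}=2\ep(\kappa-p_j),\qquad\Omega^+_{[a]}=-2\ep(\kappa-p_0).
$$
Vertices with two children do not contribute, since $f=O(|z|^3)$. All other relevant denominators have nonzero limits as $\ep\to0$. Indeed, if $I$ contains exactly one of $\alpha,\beta$, the limit is a polynomial in $\kappa$ with linear coefficient $\mp2p_{I\cap[a]}\ne0$. Otherwise the limit is $\Omega^\tau_{I\cap[a]}$, which vanishes only in the listed cases.

No tree contains two of the listed sets. Hence
$$
\lim_{\ep\to0}2\ep A=A'(p_1,\dots,p_a)\Bigl(\sum_{j=1}^ag(p_j)-g(p_0)\Bigr),\qquad
g(p)=\frac{V(p,\kappa,-\kappa)}{\kappa-p},
$$
where $V$ is the symbol of $f_{21}$. For the type $(2,1)$ we have $\Omega=-2(p_1+p_3)(p_2+p_3)$. Since $V$ is symmetric in $p_1,p_2$ and is not divisible by this form, $g\not\equiv0$. Thus $g=c_1+c_2/(\kappa-p)$ with $(c_1,c_2)\ne0$. Replace $p_j$ by $sp_j$. The last bracket tends to $(a-1)c_1$ as $s\to\infty$, and to $(a-1)(c_1+c_2/\kappa)$ as $s\to0$. It is therefore nonzero at generic points, and $(a+1,1)$ is active.
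\end{proof}

\begin{proof}[Proof of Proposition~\ref{active}]
Take an active type $(a,b)$ with $b\geqslant1$. By Lemma~\ref{compose}, $(a+b,a+b-1)$ is active, and then so is $(k+1,k)$ for arbitrarily large $k$. Each further use of Lemma~\ref{compose} changes $a-b-1$ by $\pm(a'-b'-1)$, with the sign at our disposal, and lowers $a$ and $b$ by at most one. By Lemma~\ref{seeds} we reach $d$ in a number of steps independent of $k$.
\end{proof}

\section{Collisions of wave packets}
\label{section:packets}
In this section we turn Proposition~\ref{active} into lower bounds. Let $S=\sum S_N$ be the Taylor series of the solution map at $0\in\cD$. Given signs $\sigma_j$ and $\varphi_j\in C_0^\infty$, put $\Phi=\varphi_1\otimes\dots\otimes\varphi_N$ and
$$
\mathcal{R}(\Phi)=\p_{\zeta_1}\cdots\p_{\zeta_N}S\Bigl(\sum_{\sigma_j=+}\zeta_j\varphi_j+\sum_{\sigma_j=-}\overline{\zeta_j\varphi_j}\Bigr)\Big|_{\zeta=0},
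$$
with Wirtinger derivatives. By polarization, a bound for a linear functional of $S_N(\varphi)$ by $C\nm{\varphi}_*^N$ gives the bound $C_NC\prod\nm{\varphi_j}_*$ for the same functional of $\mathcal{R}(\Phi)$. Here $\nm{\cdot}_*$ is any norm invariant under conjugation.

For a tree $\cT$, attach the free wave $e^{i\sigma_jt\Delta}\varphi_j$ to the leaf $j$. Attach to a vertex $(I,\tau)$ the solution of $(\tau i\p_t+\Delta)w=g$, $w(0)=0$, where $g$ is the product of the functions attached to its children. Let $\Theta_\cT(\Phi)$ be the function at the root, extended linearly in $\Phi$. Differentiating the equations for $u$ and $\bar u$, we get
$$
\mathcal{R}(\Phi)=\sum_\cT\Theta_\cT(V_\cT(D)\Phi).
$$
The next lemma isolates a single chain in this sum, with no error term.

\begin{lemma}
\label{isolate}
Let $\cC$ be a chain, and define $P$ and $Q$ by \eqref{PQ}. If the $\varphi_j$ have pairwise disjoint supports, then $\mathcal{R}(Q(D)\Phi)=\Theta_\cC(P(D)\Phi)$.
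\end{lemma}

\begin{proof}
The source at each vertex vanishes at $t=0$, since it contains a Duhamel integral or two free waves with disjoint initial supports. Hence $\p_t$ commutes with all the Duhamel integrals. Let $\Theta_I(\Phi)$ be the function at the vertex $(I,\tau)$; it depends only on the factors with $j\in I$. By induction,
$$
i\p_t\Theta_I(\Phi)=\Theta_I(E_I(D)\Phi),\qquad D\Theta_I(\Phi)=\Theta_I(p_I(D)\Phi).
$$
So $\Theta_I(\Omega_I^\tau(D)\Phi)=(\tau i\p_t+\Delta)\Theta_I(\Phi)$ is the product of the functions at the children. For a vertex other than the root this means
$$
\Theta_\cT(\Omega_I^\tau(D)\Phi)=\Theta_{\cT\setminus\{(I,\tau)\}}(\Phi).
$$
The same holds with $\Phi$ replaced by any of its derivatives. In each term of $\mathcal{R}(Q(D)\Phi)$, use the factors of $Q$ to remove the vertices of $\cT\setminus\cC$. Then read the identity backwards to insert those of $\cC\setminus\cT$. The resulting symbols add up to $P$.
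\end{proof}

We detect singularities at the origin with the Fourier--Bros--Iagolnitzer transform
$$
\cF_\xi g=\int\hat g(\eta)e^{-|\eta-\xi|^2/|\xi|}d\eta=c_n|\xi|^{n/2}\int g(x)e^{-ix\cdot\xi-|\xi||x|^2/4}dx,\qquad|\xi|\geqslant2.
$$
These functionals are uniformly bounded on $\cD$. When applied to a function of $(t,x)$, they act at $t=T$.

From now on all signs $\tau_l$ of the chain are $+$. Put $\omega_l=\Omega_l-\Omega_{l-1}$ with $\Omega_0=0$, and
$$
\Sigma=\{0<t_1<\dots<t_r<t_{r+1}=T\}\subset\R^r,\qquad H_t(p)=Tp_{[N]}^2+\sum_lt_l\omega_l(p).
$$
Duhamel's formula gives
\begin{equation}
\Theta_\cC(\Phi)(T,x)=\frac{(-i)^r}{(2\pi)^{nN}}\int_\Sigma\int_{\R^{nN}}e^{ix\cdot p_{[N]}-iH_t(p)}\hat\Phi(p)\,dp\,dt.
\label{kernel}
\end{equation}
For real $p\in\cV$ and $t\in\Sigma$ define $y=-\nabla H_t(p)$, that is,
\begin{equation}
y_j=-2t_lv_j-2\sum_{k\geqslant l}(t_{k+1}-t_k)w_k\quad\text{for}\quad j\in B_l.
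\label{sources}
\end{equation}
Particles starting from the points $y_j$ collide at the times $t_l$, and the last output reaches the origin at time $T$.

\begin{lemma}
\label{packet}
Let $p(\lambda)\in\cV\cap\R^{nN}$ and $t(\lambda)\in\Sigma$ be rational functions of a large parameter $\lambda$, with $P(p(\lambda))\not\equiv0$. Suppose that $\xi=p_{[N]}(\lambda)$ has length comparable to $\lambda$, and that for some integer $\kappa\geqslant1$
$$
\lambda^{-\kappa}\nabla\omega_l(p(\lambda))\to\ell_l,\qquad\operatorname{dist}(t(\lambda),\p\Sigma)\geqslant c\lambda^{1-\kappa},
$$
where $\ell_1,\dots,\ell_r$ are linearly independent. Define $y(\lambda)$ by \eqref{sources}. Then for each $\delta>0$ there is a tensor product $\Phi_0$ of functions in $C_0^\infty(\{|x|<\delta\})$ such that
$$
\Phi_\lambda(\mathbf{x})=e^{ip(\lambda)\cdot(\mathbf{x}-y(\lambda))}\Phi_0(\mathbf{x}-y(\lambda))
$$
satisfies $|\cF_\xi\Theta_\cC(P(D)\Phi_\lambda)|\geqslant\lambda^{-C}$ for large $\lambda$.
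\end{lemma}

\begin{proof}
Substitute $p=p(\lambda)+q$ in \eqref{kernel}. Up to a factor of constant modulus, the quantity in question is $\mathcal{I}_\lambda(P(p(\lambda)+\cdot))$, where
$$
\mathcal{I}_\lambda(R)=\int_\Sigma\int R(q)\hat\Phi_0(q)e^{-|q_{[N]}|^2/|\xi|-iH_t(q)}e^{-i\sum_l(t_l-t_l(\lambda))\nabla\omega_l(p(\lambda))\cdot q}\,dq\,dt.
$$
Let $R$ be a fixed polynomial. The product of all factors but the last is bounded in $\sS$, uniformly in $t$ and $\lambda$. So the inner integral is $O((1+\lambda^\kappa|t-t(\lambda)|)^{-M})$ for every $M$. This has two consequences.

First, setting $t=t(\lambda)+\lambda^{-\kappa}s$ and using dominated convergence, we get
\begin{equation}
\lambda^{\kappa r}\mathcal{I}_\lambda(R)\to c\int_\Pi R\hat\Phi_0e^{-iH},\qquad c>0,
\label{limit}
\end{equation}
where $\Pi=\{q:\ell_l\cdot q=0\text{ for all }l\}$ and $H=H_{t(\infty)}$.

Second, multiplication of the integrand by $\omega_l(p(\lambda)+q)$ is the same as applying $i\p_{t_l}$ to it. Integrating in $t$ leaves only terms on $\p\Sigma$. Hence, for every $M$,
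\begin{equation}
\mathcal{I}_\lambda\bigl(\omega_l(p(\lambda)+\cdot)R\bigr)=O(\lambda^{-M}).
\label{offshell}
\end{equation}

Now $P(p(\lambda)+q)$ is a polynomial in $q$ with coefficients rational in $\lambda$. Let $\lambda^dP_0(q)$ be its leading part as $\lambda\to\infty$. If $P_0$ vanishes on $\Pi$, write $P_0=\sum(\ell_l\cdot q)R_l$ and subtract $\lambda^{d-\kappa}\sum\omega_l(p(\lambda)+q)R_l$. This lowers $d$ and, by \eqref{offshell}, changes $\mathcal{I}_\lambda$ negligibly. It does not change the value at $q=0$, which is the nonzero rational function $P(p(\lambda))$. So the procedure stops after finitely many steps, and we may assume that $P_0\not\equiv0$ on $\Pi$.

Let $\delta_\Pi$ be Lebesgue measure on $\Pi$. The Fourier transform of $e^{-iH}\delta_\Pi$ is an imaginary Gaussian times Lebesgue measure on a linear subspace $\Pi'$. That of $P_0e^{-iH}\delta_\Pi$ is therefore a nonzero finite sum of transversal derivatives of $\delta_{\Pi'}$ with real-analytic coefficients. Its support is $\Pi'$, which contains the origin. Since tensor products span a dense set of test functions, we can choose $\Phi_0$ so that the limit \eqref{limit} for $R=P_0$ is nonzero.
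\end{proof}

\begin{proposition}
\label{lower}
Assume the hypotheses of Theorem~\ref{main2}.
\begin{enumerate}
\item[(i)] Let $m=1$, and let $\mathbf{B}$ be any open ball. There are $N$, $M$ and a sequence $\xi\to\infty$ along which
$$
\sup\{|\cF_\xi S_N(\varphi)|:\ \varphi\in C_0^\infty(\mathbf{B}),\ \nm{\varphi}_{\nu+1}\leqslant1\}\geqslant|\xi|^{-M}.
$$
\item[(ii)] Let $m\geqslant2$, $s\geqslant1$, $k>\nu$ and $\ep>0$. There are $N$ and a sequence $\xi\to\infty$ along which
$$
\sup\{|\cF_\xi S_N(\varphi)|:\ \varphi\in C_0^\infty,\ \nm{e^{k\jb{x}^{1/s}}\varphi}_k\leqslant1\}\geqslant\exp(-\ep|\xi|^{1/s}).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Proposition~\ref{active} with $d=-1$ provides an active type $(a,a)$ with $a\geqslant2$. Use the chain with $r=1$. Then $P=QA$ is not divisible by $\Omega$. For $y\in\R^{nN}$ put $Y_1=\sum\sigma_jy_j$ and $Y_2=\sum\sigma_j|y_j|^2$. On the open set $Y_2>|Y_1|^2>0$ define
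$$
t_1=\frac{2T|Y_1|^2}{Y_2+|Y_1|^2},\qquad\xi=-\frac{Y_1}{2t_1},\qquad\sigma_jp_j=v_j=-\frac{y_j+2(T-t_1)\xi}{2t_1}.
$$
Using $\sum\sigma_j=0$ one checks that $p_{[N]}=\xi$ and $E_{[N]}=|\xi|^2$. Thus $p\in\cV$, $t_1\in(0,T)$, and \eqref{sources} holds. The map $y\mapsto(p,t_1)$ goes between real manifolds of dimension $nN$ and has the smooth left inverse \eqref{sources}. It is therefore open. Since $\cV$ is irreducible, $P(p(y))$ is a nonzero rational function of $y$.

Choose distinct points $y_j^0\in\mathbf{B}$ such that the plus group and the minus group have the same barycenter, and the plus group has the larger variance. Then $Y_1(y^0)=0$ and $Y_2(y^0)>0$. Put $y(\lambda)=y^0+\lambda^{-1}y^1$ with $y^1$ generic, so that $Y_1(y^1)\ne0$ and $P(p(y(\lambda)))\not\equiv0$. Now $t_1$, $|\xi|$ and $|v_j|$ are comparable to $\lambda^{-2}$, $\lambda$ and $\lambda^3$ respectively. As $\nabla_{p_j}\omega_1=2(v_j-\xi)$, Lemma~\ref{packet} applies with $\kappa=3$.

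For small $\delta$ and large $\lambda$, the factors of $\Phi_\lambda$ have disjoint supports in $\mathbf{B}$. Lemma~\ref{isolate} gives
\begin{equation}
|\cF_\xi\mathcal{R}(Q(D)\Phi_\lambda)|\geqslant\lambda^{-C}.
\label{output}
\end{equation}
The function $Q(D)\Phi_\lambda$ is a sum of a fixed number of tensor products, whose factors have Sobolev norms of polynomial growth in $\lambda$. The assertion follows by polarization.

(ii) Choose an active type $(a,b)$ with $a-b-1=-m$ and $a\geqslant4$. Form a chain of $r$ collisions of this type. Single out one plus leaf of the first collision, and call its velocity $w_0$. Each collision then has one distinguished input, of velocity $w_{l-1}$, and $a+b-1$ further leaves whose signs add up to $-m$.

Let $\mathbf{e}$ be a real unit vector, and set
$$
\varrho=\frac{m+1}{m-1},\qquad w_l=(-\varrho)^{r-l}\mathbf{e}\quad(0\leqslant l\leqslant r),\qquad t_l=\varrho^{2(l-r)-1}T\quad(1\leqslant l\leqslant r).
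$$
Give all further leaves of the $l$-th collision the velocity $(1-\varrho)w_l$. The identities
$$
-\varrho-m(1-\varrho)=1,\qquad\varrho^2-m(1-\varrho)^2=1
$$
express the conservation of momentum and energy, so we have a point of $\cV$. Downward induction on $l$ gives
$$
\sum_{k\geqslant l}(t_{k+1}-t_k)w_k=(\varrho-1)t_lw_l.
$$
By \eqref{sources}, all further leaves start at the origin. The distinguished leaf starts at $2t_1w_1$, whose length is $2T\varrho^{-r}$.

We perturb this configuration to a regular one. The vectors $w_l$ and $(1-\varrho)w_l$ are distinct and nonzero. Indeed, a coincidence would give $\varrho-1=\varrho^j$ with $j$ odd. This is impossible for $j>0$, and for $j<0$ it has no rational solution $\varrho>1$.

Choose distinct nonzero real numbers $\beta_j$, indexed by the further leaves of one collision, with
$$
\sum\sigma_j\beta_j=\sum\sigma_j\beta_j^2=0.
$$
To do so, take for each sign a generic unit vector whose components have sum zero; there are at least three leaves of each sign. Add $\delta_l\beta_j\mathbf{e}$ to the velocities of the further leaves in the $l$-th collision. The conservation laws persist, and these leaves now start at $-2t_l\delta_l\beta_j\mathbf{e}$. For small generic $\delta_l$ the point is regular and all $y_j$ are distinct. By Lemma~\ref{chain}, a further small real perturbation in $\cV$ achieves $P(p)\ne0$. We can keep
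$$
|p_{[N]}|\geqslant\tfrac12,\qquad\sum_j|y_j|^{1/s}\leqslant2(2T\varrho^{-r})^{1/s}.
$$

Apply Lemma~\ref{packet} with $p(\lambda)=\lambda p$, constant times and $\kappa=1$. Then $y(\lambda)=\lambda y$, so the supports are disjoint for large $\lambda$, and \eqref{output} holds again. In each tensor product making up $Q(D)\Phi_\lambda$, the product of the weighted norms of the factors is at most
$$
\lambda^C\exp\Bigl(k\lambda^{1/s}\sum_j|y_j|^{1/s}\Bigr)\leqslant\lambda^C\exp\bigl(2k(4T\varrho^{-r}|\xi|)^{1/s}\bigr).
$$
It suffices to choose $r$ at the outset so that $2k(4T\varrho^{-r})^{1/s}<\ep$, and to use polarization.
\end{proof}

\section{Construction of singular solutions}
\label{section:singular}
It remains to pass from a single Taylor coefficient to the solution itself. The following consequence of classical potential theory rules out persistent cancellation between different orders.

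\begin{lemma}
\label{logint}
If $g=\sum a_j\zeta^j$ is holomorphic in the unit disc and $|g|\leqslant1$, then for every $N\geqslant1$
$$
\int_{-1/2}^{1/2}\log\frac{1}{|g(\zeta)|}\,d\zeta\leqslant C\Bigl(N+\log\frac{1}{|a_N|}\Bigr)
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By Cauchy's inequality, $|g(\zeta_1)|\geqslant2^{-N}|a_N|$ for some $\zeta_1$ with $|\zeta_1|=1/2$. The function $\log(1/|g|)$ is the sum of a nonnegative harmonic function and of the Green functions $G(\cdot,\zeta')$ of the zeros $\zeta'$ of $g$. The integral of each summand is at most a constant times its value at $\zeta_1$. For the harmonic part this is Harnack's inequality. For the others it follows from
$$
\int_{-1/2}^{1/2}G(\zeta,\zeta')\,d\zeta\leqslant C(1-|\zeta'|)\leqslant C'G(\zeta_1,\zeta').
$$
Adding these estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
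Take $\nu\geqslant\theta$. In case (i) let $\mathscr{E}$ be the closure of $C_0^\infty(\{|x|<1\})$ in $H^{\nu+1}$, and put $h(\xi)=\log|\xi|$. In case (ii) let $\mathscr{E}$ be the Fr\'echet space with norms $\nm{e^{k\jb{x}^{1/s}}\varphi}_k$, $k>\nu$, and put $h(\xi)=|\xi|^{1/s}$. For $\varphi\in\mathscr{E}$ and small real $\zeta$, the solution $S(\zeta\varphi)$ exists on $[0,T]$.

Fix $t_*\in\mathbb{T}$ and $x_*\in\mathbb{Q}^n$. Let $\cF_\xi$ now denote the transform centered at $x_*$ and evaluated at time $t_*$. By translation invariance, Proposition~\ref{lower} applies to it. For $\kappa,R>0$, let $\mathscr{U}(\kappa,R)$ be the set of $\varphi\in\mathscr{E}$ for which there are $N$ and $\xi$ with
$$
|\xi|>R,\qquad N<\kappa h(\xi),\qquad|\cF_\xi S_N(\varphi)|>e^{-\kappa h(\xi)}.
$$
This set is open. Suppose that it misses a ball for one of the norms. Then for each $N$ and all large $\xi$, the polynomial $\cF_\xi S_N$ is bounded by $e^{-\kappa h(\xi)}$ on that ball. Taking $N$-th differences, we bound it by $C_Ne^{-\kappa h(\xi)}$ on the unit ball. This contradicts Proposition~\ref{lower} for $\kappa=M+1$ in case (i), and for every $\kappa>0$ in case (ii). So $\mathscr{U}(\kappa,R)$ is dense for these $\kappa$.

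By Baire's theorem there is $\varphi$ belonging to all these sets, for all $t_*$, $x_*$ and $R\in\mathbb{N}$, and in case (ii) for all $\kappa=1,1/2,1/3,\dots$.

Choose $\zeta_0\in(0,1)$ so that $\sum(\zeta_0\zeta)^NS_N(\varphi)$ converges absolutely in $X$ for complex $|\zeta|\leqslant1$, and equals $S(\zeta_0\zeta\varphi)$ for real $\zeta$. For a suitable constant $C_1$, the functions
$$
g_\xi(\zeta)=C_1^{-1}\sum_N(\zeta_0\zeta)^N\cF_\xi S_N(\varphi)
$$
are bounded by $1$ in the unit disc. Lemma~\ref{logint} and Fatou's lemma give
$$
\int_{-1/2}^{1/2}\liminf_{\xi\to\infty}\frac{\log(1/|g_\xi(\zeta)|)}{h(\xi)}\,d\zeta\leqslant C_\varphi\kappa.
$$
For almost every $\zeta$ the lower limit is thus finite in case (i), and zero in case (ii).

On the other hand, if $g\in L^2$ is smooth near $x_*$, then $\cF_\xi g$ decreases faster than any power of $|\xi|$. If $g$ is of Gevrey class $s\geqslant1$ near $x_*$, then $|\cF_\xi g|\leqslant C\exp(-c|\xi|^{1/s})$ for some $c>0$. Both facts are standard and follow by repeated integration by parts near $x_*$. Hence, for almost every $\zeta\in(-1/2,1/2)$, the function $S(\zeta_0\zeta\varphi)(t_*)$ has the regularity in question in no neighborhood of $x_*$. There are only countably many pairs $(t_*,x_*)$, and $\mathbb{Q}^n$ is dense. The theorem follows.
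\end{proof}

\section{Concluding remarks}
\label{section:remarks}
We end with the limits of these results.

Theorem~\ref{main1} holds in every dimension and allows quadratic terms. We have not tried to optimize the threshold $\theta\geqslant n+8$ or the loss of three derivatives in part (i). In the gauge invariant case Theorem~\ref{previous} is better in both respects.

Theorem~\ref{main2} leaves out quadratic terms when $n=1$. There the resonance forms with two inputs are reducible, and the proof of Lemma~\ref{compose} does not apply. Exceptions may well exist. For $f=(u+\bar u)^2$, the function $p=u+\bar u$ solves the completely integrable Boussinesq equation $p_{tt}+p_{xxxx}=2(p^2)_{xx}$, for which one expects many amplitudes to vanish.

Finally, for $s=1$ the data in Theorem~\ref{main2}~(ii) decay faster than every exponential, but our argument does not make them compactly supported. To decide whether this is possible by the present method, one would need to control the constants in Section~\ref{section:packets} as the number of collisions grows.

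\end{document}
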